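\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bP}{\bm{P}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bT}{\bm{T}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bmf}{\bm{f}}
\newcommand{\bQhat}{\widehat{\bm{Q}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\opnorm}[1]{\|#1\|_{\mathrm{op}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

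\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Error and Rank Bounds for Low-Rank Graphon Estimation:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klopp and Noskov bounded the operator-norm error and the rank of an estimator of a sparse H\"older graphon obtained by block averaging and singular value thresholding. We give a short proof of their theorem, for the same estimator, with the same rates and under fewer assumptions. We treat block averaging as an orthogonal projection and bound the projected noise by a single moment computation, valid for every block size. The proof uses no truncation and imports no matrix concentration inequality. The only non-elementary result it quotes is the Dvoretzky--Kiefer--Wolfowitz inequality. We also derive their stability bound for targeted interventions in a few lines.
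\end{abstract}

\section{Introduction}

Optimization on a large network becomes easier once the network is replaced by a graphon \citep{lovasz}. For example, optimal interventions in a linear-quadratic game on a graphon of small rank can be computed from a problem of small dimension \citep{parise}. When the graphon is unknown, it has to be estimated from a sampled network. Much of the work on this problem measures the error in the Frobenius norm \citep{chatterjee,gao,ktv,xu}.

\citet{kn} showed that the intervention problem calls for an estimator with \textbf{(P1)} a small error in operator norm and \textbf{(P2)} a small rank. Their main estimation result, Theorem~6 of that paper, establishes both properties for H\"older graphons. It is the subject of this note, where it appears as Theorem~\ref{thm:main}. We do not revisit their lower bounds or their results for block models and analytic graphons.

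The difficulty is to bound the noise without losing a logarithmic factor. The original proof, which is the only one we know, has two branches. When no averaging takes place, it applies the inequality of \citet{bvh} to the adjacency matrix. Otherwise that inequality is too weak to be applied directly to the block means. The means are therefore truncated at a level found from Bernstein's inequality, the inequality is applied to the truncated matrix, and the discarded part and its expectation are bounded separately.

We replace all of this, including the Bandeira--van Handel inequality itself, by Proposition~\ref{prop:noise}. Multiplication by the noise matrix changes the degree of a polynomial in the edge indicators by at most one. Its norm on polynomials of degree at most $k$ follows from expanding one square and applying the Cauchy--Schwarz inequality, and this norm controls the $2k$-th moment. The constants are small enough to accommodate the original threshold $9\sqrt{n\rho_n}$. Both (P1) and (P2) then follow from one inequality, in which the two branches are merged.

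The method behind Proposition~\ref{prop:noise} is not ours. \citet{fock} develop matrix concentration by restricting operators on Fock spaces to low-order subspaces. \citet{heidary} bounds trace moments of sparse embeddings by splitting a multiplication operator into parts that raise, preserve and lower the degree. The control of crossing terms by a covariance parameter comes from \citet{bbvh}, who build on \citet{tropp}. Our contribution is a short instance of the method for projected adjacency matrices, and the resulting proof of the theorem. For the bias we follow \citet{ktv} and \citet{kn}. For the rank we use piecewise polynomial approximation, as do \citet{xu} and \citet{kn}; that idea goes back to \citet{birman}.

Section~\ref{sec:prelim} fixes the model and Section~\ref{sec:games} recalls the application to games. Section~\ref{sec:estimation} states the noise bound and the main theorem. Complete proofs are in the appendix.

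\subsubsection*{Notation}
We write $[n]=\{1,\dots,n\}$ and $a\wedge b=\min\{a,b\}$. Vectors and matrices are bold. The Euclidean, operator and Frobenius norms are $\|\cdot\|_2$, $\opnorm{\cdot}$ and $\|\cdot\|_F$, and $\preceq$ is the positive semidefinite order. The intervals $\U_1,\dots,\U_n$ divide $[0,1]$ into equal parts, from left to right.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Graphons and sampled networks}
A graphon is a symmetric measurable map $W:[0,1]^2\to[0,1]$, and $\bbW$ is the integral operator on $L_2[0,1]$ with kernel $W$. Fix a sparsity parameter $\rho=\rho_n\in(0,1]$. Let $\xi_{(1)}\le\dots\le\xi_{(n)}$ be the order statistics of $n$ independent uniform points in $[0,1]$, and set
\[
\bQ_{ij}=\rho\,W(\xi_{(i)},\xi_{(j)}),\qquad i,j\in[n].
\]
We observe a symmetric matrix $\bA$ with zero diagonal. Given the points, its entries $\bA_{ij}$, $i<j$, are independent Bernoulli variables with means $\bQ_{ij}$.

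\subsubsection*{Empirical graphons}
For $\bT\in\bbR^{n\times n}$, let $W_{\bT}$ be the kernel equal to $\bT_{ij}$ on $\U_i\times\U_j$. If $\Phi:\bbR^n\to L_2[0,1]$ is the isometry that sends $\bv$ to the function equal to $\sqrt n\,\bv_i$ on $\U_i$, then $\bbW_{\bT}=n^{-1}\Phi\bT\Phi^*$. Hence
\begin{equation}\label{eq:empirical}
\opnorm{\bbW_{\bT}}=\opnorm{\bT}/n .
\end{equation}

\subsubsection*{Smooth graphons}
\begin{definition}\label{def:holder}
For $\alpha,H>0$, a graphon $W$ belongs to $\Sigma(\alpha,H)$ if, for all $(x_0,y_0)$ and $(x,y)$, the value $W(x,y)$ differs from the Taylor polynomial of degree $\lceil\alpha\rceil-1$ at $(x_0,y_0)$ by at most $H(|x-x_0|^\alpha+|y-y_0|^\alpha)$.\footnote{In Definition~2 of \citet{kn} the exponent is printed as $\alpha-\lceil\alpha\rceil+1$, which equals $\alpha$ when $\alpha\le1$. For $\alpha>1$ we read it as $\alpha$. This is the usual convention, and it is the one used in their proof of Theorem~6, where the approximation error on a grid of mesh $1/k$ is $2Hk^{-\alpha}$.}
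\end{definition}

We need this only for $y=y_0$: for all $x_0,y$ there is a polynomial $p_{x_0,y}$ of degree at most $\lceil\alpha\rceil-1$ with
\begin{equation}\label{eq:taylor}
|W(x,y)-p_{x_0,y}(x)|\le H|x-x_0|^\alpha,\qquad x\in[0,1].
\end{equation}
Put $\beta=\alpha\wedge1$. These polynomials are bounded by $1+H$ on $[0,1]$. By equivalence of norms in finite dimension, their derivatives are bounded in terms of $\alpha$ and $H$. So \eqref{eq:taylor} and the symmetry of $W$ give a constant $M=M(\alpha,H)\ge1$ such that
\begin{equation}\label{eq:lip}
|W(x,y)-W(x',y')|\le M\big(|x-x'|^\beta+|y-y'|^\beta\big).
\end{equation}

\section{Targeted interventions in graphon games}\label{sec:games}

In the linear-quadratic game of \citet{parise}, the payoff of player $x$ under a strategy profile $z\in L_2[0,1]$ is
\[
-\tfrac12z(x)^2+z(x)\big(\gamma[\bbW z](x)+\theta(x)+\hat\theta(x)\big).
\]
Here $\gamma>0$ and $\theta\in L_2[0,1]$ are given, and a planner chooses $\hat\theta$ subject to $\|\hat\theta\|_{L_2}^2\le B$. If $\gamma\opnorm{\bbW}<1$, the equilibrium is the unique solution of $z=\gamma\bbW z+\theta+\hat\theta$, and player $x$ receives $z(x)^2/2$. The planner therefore maximizes
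\[
T(\hat\theta)=\tfrac12\big\|(\mathbb I-\gamma\bbW)^{-1}(\theta+\hat\theta)\big\|_{L_2}^2 .
\]
The following result explains the role of (P1). A short proof is in Appendix~\ref{app:games}.

\begin{theorem}[{\citealp[Theorem~1]{kn}}]\label{thm:games}
Let $\bbW_1,\bbW_2$ be bounded operators on $L_2[0,1]$ with $\eta:=\gamma\max_i\opnorm{\bbW_i}<1$. Let $T_1,T_2$ be the corresponding objectives, with common $\theta$ and $B$, and let $\hat\theta_1,\hat\theta_2$ be their maximizers. Then
\[
T_1(\hat\theta_1)-T_1(\hat\theta_2)\le\frac{4\gamma\,(\|\theta\|_{L_2}^2+B)}{(1-\eta)^3}\,\opnorm{\bbW_1-\bbW_2}.
\]
\end{theorem}

\section{Low-rank graphon estimation}\label{sec:estimation}

\subsection{Projected noise}

The next proposition is proved in Appendix~\ref{app:noise}.

\begin{prop}\label{prop:noise}
Let $\bA$ be a symmetric $n\times n$ matrix with zero diagonal, whose entries above the diagonal are independent Bernoulli variables with means at most $\rho$. Let $\bP$ be a deterministic orthogonal projection with $\max_i\bP_{ii}\le1/m$, and put $\bX=\bP(\bA-\bbE\bA)\bP$. Then, for every integer $k\ge1$,
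\[
\bbE\tr\bX^{2k}\le nK^{2k},\qquad\text{where}\qquad K=2\sqrt{\rho\,(\tr\bP+2k+1)}+\frac{2k}{m}.
\]
\end{prop}

We will take $k$ of order $\log(n/\delta)$. The factor $1/m$ in the last term is what makes truncation unnecessary.

\subsection{Graphon estimator}

Fix $\delta\in(0,1]$ and set
\[
s=(n^2\rho)^{1/(2\beta+1)},\qquad m=\lceil n/s\rceil,\qquad g=s^{-\beta},\qquad h=\Big(\frac{\log(8/\delta)}{n}\Big)^{\beta/2}.
\]
The assumption of the theorem below gives $s\ge1$, so $m\le n$. Note that $m\ge2$ exactly when $n^{2\beta-1}>\rho$.

Divide $[n]$ into $\lfloor n/m\rfloor$ consecutive blocks of size $m$, adding the leftover indices to the last block. Let $\bP$ be the orthogonal projection onto the vectors that are constant on each block. Then $\bY=\bP\bA\bP$ is the block average of $\bA$, and $\bY=\bA$ when $m=1$. Fix constants $C_1\ge4M$ and $C_2\ge4M+8$ depending only on $\alpha$ and $H$, and put
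\[
\lambda=\begin{cases}2n\rho\,(C_1h+C_2g),&m\ge2,\\ 9\sqrt{n\rho},&m=1.\end{cases}
\]
The estimator $\bQhat$ is obtained by deleting from the singular value decomposition of $\bY$ all terms with singular value below $\lambda$. This is the estimator $\bQhat^*_\beta$ of \citet{kn}. The constants in their Appendix~E are $C_1=4M$ and $C_2\ge8M+13$, so they are admissible here.

\begin{theorem}\label{thm:main}
Let $W\in\Sigma(\alpha,H)$ and $\delta\in(0,1]$, and assume that
\begin{equation}\label{eq:assumption}
(n^2\rho)^{\beta/(2\beta+1)}\ge\log^{3/2}(36n/\delta).
\end{equation}
There are constants $C,C'$ depending only on $\alpha$ and $H$ such that, with probability at least $1-\delta$,
\begin{align*}
i)&\quad \opnorm{\rho\bbW-\bbW_{\bQhat}}\le C\rho\Big(\frac{\log(8/\delta)}{n}\Big)^{\beta/2}+C\min\Big\{\sqrt{\frac\rho n},\ \Big(\frac{\rho^{\beta+1}}{n^{2\beta}}\Big)^{\frac1{2\beta+1}}\Big\},\\[4pt]
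ii)&\quad \rank(\bQhat)\le C'\cdot\begin{cases}
\min\Big\{\Big(\dfrac{n}{\log(8/\delta)}\Big)^{\frac{\beta}{2\alpha+1}},\ (n^2\rho)^{\frac{2\beta}{(2\beta+1)(2\alpha+1)}}\Big\},&n^{2\beta-1}>\rho,\\[8pt]
(n\rho)^{\frac1{2\alpha+1}},&\text{otherwise.}
\end{cases}
\end{align*}
\end{theorem}

The proof is in Appendix~\ref{app:main}.

\begin{remark}
Theorem~6 of \citet{kn} has the same conclusions. It assumes \eqref{eq:assumption} and, in addition, that $n^2\rho\ge\log^{4\beta+1}(36n/\delta)$ and that $n\rho$ is at least an absolute constant times $\log(2n/\delta)$. We use neither additional condition. In particular, Theorem~\ref{thm:main} applies to networks of bounded average degree.
\end{remark}

\section{Conclusion}

The error and rank bounds both follow from the inequality $\opnorm{\bY-\bQ}\le8\lambda/9$. Once averaging is written as a projection, one moment computation controls the noise in this inequality, with or without averaging.

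\appendix

\section{Proof of Theorem~\ref{thm:games}}\label{app:games}

The resolvents $\cR_i=(\mathbb I-\gamma\bbW_i)^{-1}$ have norm at most $(1-\eta)^{-1}$ and satisfy $\cR_1-\cR_2=\gamma\cR_1(\bbW_1-\bbW_2)\cR_2$. For a feasible $\hat\theta$, put $f=\theta+\hat\theta$, so that $\|f\|_{L_2}^2\le2(\|\theta\|_{L_2}^2+B)$. Then
\[
|T_1(\hat\theta)-T_2(\hat\theta)|=\tfrac12\big|\langle(\cR_1-\cR_2)f,(\cR_1+\cR_2)f\rangle\big|\le\frac{2\gamma\,(\|\theta\|_{L_2}^2+B)}{(1-\eta)^3}\,\opnorm{\bbW_1-\bbW_2}.
\]
Apply this at $\hat\theta_1$ and at $\hat\theta_2$, and use $T_2(\hat\theta_1)\le T_2(\hat\theta_2)$. \qed

\section{Proof of Proposition~\ref{prop:noise}}\label{app:noise}

\noindent\textbf{Step 1. The coefficients.}
Let $\bu_1,\dots,\bu_n$ be the columns of $\bP$. For a pair $a=\{i,j\}$, $i\ne j$, put
\[
p_a=\bbE\bA_{ij},\qquad \sigma_a=\sqrt{p_a(1-p_a)}\le\sqrt\rho,\qquad \bB_a=\bu_i\bu_j^\top+\bu_j\bu_i^\top,\qquad \bG_a=\sigma_a\bB_a.
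\]
Discard the pairs with $\sigma_a=0$ and set $\chi_a=(\bA_{ij}-p_a)/\sigma_a$. Then $\bX=\sum_a\chi_a\bG_a$. For all real numbers $c_a$,
\begin{equation}\label{eq:three}
\opnorm{\bB_a}\le\frac2m,\qquad
\Big\|\sum_ac_a\bG_a\Big\|_F^2\le2\rho\sum_ac_a^2,\qquad
\sum_a\bG_a^2\preceq\rho\,(\tr\bP+1)\bI.
\end{equation}
The first bound holds because $\|\bu_i\|_2^2=\bP_{ii}\le1/m$. For the second, the sum equals $\bP\bT\bP$, where $\bT$ has the entry $c_a\sigma_a$ in the two positions given by $a$, and $\|\bP\bT\bP\|_F\le\|\bT\|_F$. The third follows from
\[
\sum_a\bB_a^2\preceq\frac12\sum_{i,j\in[n]}(\bu_i\bu_j^\top+\bu_j\bu_i^\top)^2=\sum_{i,j\in[n]}\big(\bP_{jj}\bu_i\bu_i^\top+\bP_{ij}\bu_i\bu_j^\top\big)=(\tr\bP+1)\bP.
\]

\medskip\noindent\textbf{Step 2. Multiplication by $\bX$.}
The products $\chi_S=\prod_{a\in S}\chi_a$, over all sets $S$ of pairs, are orthonormal. Consider the space of random vectors $F=\sum_S\chi_S\bmf_S$, with deterministic coefficients $\bmf_S\in\bbR^n$ and norm
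\[
\|F\|^2=\bbE\|F\|_2^2=\sum_S\|\bmf_S\|_2^2 .
\]
Let $\cH_k$ be the subspace on which $\bmf_S=0$ for $|S|>k$. Since $\chi_a^2=1+(1-2p_a)\chi_a/\sigma_a$, the coefficient of $\chi_S$ in $\bX F$ is
\[
\underbrace{\sum_{a\in S}\bG_a\bmf_{S\setminus a}}_{(\bbU F)_S}
+\underbrace{\sum_{a\notin S}\bG_a\bmf_{S\cup a}}_{(\bbU^*F)_S}
+\underbrace{\sum_{a\in S}(1-2p_a)\bB_a\bmf_S}_{(\bbD F)_S}.
\]
The first two operators are adjoint to each other because the $\bG_a$ are symmetric. By the first bound in \eqref{eq:three}, $\|\bbD F\|\le(2k/m)\|F\|$ for $F\in\cH_k$.

\medskip\noindent\textbf{Step 3. Bounding $\bbU$.}
Let $F\in\cH_k$ and expand
\[
\|\bbU F\|^2=\sum_S\sum_{a,b\in S}\langle\bG_a\bmf_{S\setminus a},\bG_b\bmf_{S\setminus b}\rangle .
\]
By the third bound in \eqref{eq:three}, the terms with $a=b$ sum to at most $\rho(\tr\bP+1)\|F\|^2$.

Group the terms with $a\ne b$ according to $S_0=S\setminus\{a,b\}$. Fix $S_0$, let $a,b$ range over the pairs outside $S_0$, and write $\bw_a=\bmf_{S_0\cup a}$. The group then sums to $\sum_{a\ne b}\langle\bG_a\bw_b,\bG_b\bw_a\rangle$, and including the terms $a=b$ can only increase this sum. Put $Z_{ijl}=\sum_a(\bG_a)_{ij}(\bw_a)_l$. The Cauchy--Schwarz inequality and the second bound in \eqref{eq:three} give
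\[
\sum_{a,b}\langle\bG_a\bw_b,\bG_b\bw_a\rangle=\sum_{i,j,l}Z_{ijl}Z_{ilj}\le\sum_{i,j,l}Z_{ijl}^2=\sum_l\Big\|\sum_a(\bw_a)_l\,\bG_a\Big\|_F^2\le2\rho\sum_a\|\bw_a\|_2^2 .
\]
When we sum over $S_0$, each $\|\bmf_S\|_2^2$ occurs $|S|$ times, and $|S|\le k$ whenever $\bmf_S\neq0$. Therefore
\[
\|\bbU F\|^2\le\rho\,(\tr\bP+1+2k)\|F\|^2 .
\]

\medskip\noindent\textbf{Step 4. Moments.}
For $F\in\cH_k$, Steps 2 and 3 give
\[
|\langle F,\bX F\rangle|=|2\langle F,\bbU F\rangle+\langle F,\bbD F\rangle|\le K\|F\|^2.
\]
So the compression to $\cH_k$ of multiplication by $\bX$, which is self-adjoint, has norm at most $K$. If $\bv$ is a deterministic unit vector, then $\bv,\bX\bv,\dots,\bX^k\bv$ all lie in $\cH_k$, whence $\bbE\|\bX^k\bv\|_2^2\le K^{2k}$. Summing over an orthonormal basis of $\bbR^n$ proves the proposition. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Put $t=s\wedge n$ and $\ell=\log(36n/\delta)$. Thus $t=s$ if $m\ge2$, and $t=n$ if $m=1$. We have $m\ge n/t$, $\tr\bP\le t$ and $\bP_{ii}\le1/m$. The identity $s^{2\beta+1}=n^2\rho$ gives $\sqrt{\rho s}=n\rho g$.

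\medskip\noindent\textbf{Step 1. Noise.}
Assumption \eqref{eq:assumption} says that $s^\beta\ge\ell^{3/2}$. Since $s^\beta\le s$ and $s^\beta\le n^{2/3}$, it follows that
\[
t\ge\ell^{3/2},\qquad m\sqrt{\rho t}\ge n\sqrt{\rho/s}=s^\beta\ge\ell^{3/2}.
\]
It also follows that $n\ge(\log36)^{9/4}>16$, so $\ell>\log576>6.25$ and $\ell^{-1/2}<0.4$.

Condition on the latent points and apply Proposition~\ref{prop:noise} with $k=\lfloor(\ell-1)/2\rfloor$. Then
\[
K\le2\sqrt{\rho(t+\ell)}+\ell/m\le(2\sqrt{1.4}+0.4)\sqrt{\rho t},
\]
so $eK\le7.6\sqrt{\rho t}$. By Markov's inequality, $\opnorm{\bX}>eK$ has probability at most $ne^{-2k}\le ne^{3-\ell}<3\delta/4$. The conditional mean of $\bA$ differs from $\bQ$ by a diagonal matrix of norm at most $\rho\le0.4\sqrt{\rho t}$. Hence, with probability at least $1-3\delta/4$,
\begin{equation}\label{eq:noise}
\opnorm{\bY-\bP\bQ\bP}\le8\sqrt{\rho t}.
\end{equation}

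\medskip\noindent\textbf{Step 2. Bias.}
Let $F_n$ be the empirical distribution function of the latent points, and let $\Delta=\sup_{x\in[0,1]}|F_n(x)-x|$. The Dvoretzky--Kiefer--Wolfowitz inequality, with the constant of \citet{massart}, states that $\bbP(\Delta>u)\le2e^{-2nu^2}$ for $u>0$. So $\Delta^\beta\le h$ with probability at least $1-\delta/4$. From now on assume this event and \eqref{eq:noise}. Together they have probability at least $1-\delta$.

Almost surely $F_n$ jumps from $(i-1)/n$ to $i/n$ at $\xi_{(i)}$, so $|\xi_{(i)}-x|\le\Delta$ for every $x\in\U_i$. By \eqref{eq:lip},
\begin{equation}\label{eq:design}
\opnorm{\rho\bbW-\bbW_{\bQ}}\le\sup|\rho W-W_{\bQ}|\le2M\rho h.
\end{equation}
If $i,i'$ lie in one block, then $|i-i'|\le2(m-1)\le2n/s$, and so
\[
|\xi_{(i)}-\xi_{(i')}|^\beta\le(2\Delta+2/s)^\beta\le2(h+g).
\]
By \eqref{eq:lip} again, every entry of $\bP\bQ\bP-\bQ$ is at most $4M\rho(h+g)$ in absolute value. Hence $\opnorm{\bP\bQ\bP-\bQ}\le4Mn\rho(h+g)$.

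For $m\ge2$, adding \eqref{eq:noise}, whose right side is $8n\rho g$, gives $\opnorm{\bY-\bQ}\le\lambda/2$. For $m=1$ we have $\bP=\bI$, and the right side of \eqref{eq:noise} is $8\lambda/9$. In both cases,
\begin{equation}\label{eq:key}
\opnorm{\bY-\bQ}\le8\lambda/9 .
\end{equation}

\medskip\noindent\textbf{Step 3. The error bound i).}
By construction $\opnorm{\bY-\bQhat}\le\lambda$. Combining \eqref{eq:empirical}, \eqref{eq:design} and \eqref{eq:key}, we get
\[
\opnorm{\rho\bbW-\bbW_{\bQhat}}\le2M\rho h+2\lambda/n\le(2M+4C_1)\rho h+4C_2\sqrt{\rho t}/n .
\]
This is i), because $\sqrt{\rho t}/n$ equals the minimum that appears there.

\medskip\noindent\textbf{Step 4. The rank bound ii).}
Let $V$ be the span of the retained right singular vectors of $\bY$, so that $r:=\dim V=\rank(\bQhat)$. We may assume $r\ge1$. By \eqref{eq:key},
\begin{equation}\label{eq:expanding}
\|\bQ\bv\|_2\ge\lambda/9\qquad\text{for every unit vector }\bv\in V.
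\end{equation}
Since $\opnorm{\bQ}\le n\rho$, this implies $L:=9n\rho/\lambda\ge1$.

Divide $[0,1]$ into $J=\lceil L^{2/(2\alpha+1)}\rceil$ equal intervals, and let $x_i$ be the left endpoint of the interval containing $\xi_{(i)}$. Define $\bR_{ij}=\rho\,p_{x_i,\xi_{(j)}}(\xi_{(i)})$. Each column of $\bR$ lists the values at $\xi_{(1)},\dots,\xi_{(n)}$ of a piecewise polynomial of degree at most $\lceil\alpha\rceil-1$ on these intervals. This and \eqref{eq:taylor} give
\[
\rank(\bR)\le\lceil\alpha\rceil J,\qquad\|\bQ-\bR\|_F\le Hn\rho J^{-\alpha}.
\]
The space $V\cap\ker\bR$ has dimension at least $r-\lceil\alpha\rceil J$, and $\bQ$ agrees with $\bQ-\bR$ on it. Squaring \eqref{eq:expanding} and summing over an orthonormal basis of this space, we obtain
\[
r-\lceil\alpha\rceil J\le(9/\lambda)^2\|\bQ-\bR\|_F^2\le H^2L^2J^{-2\alpha}\le H^2J.
\]
Hence $r\le2(\lceil\alpha\rceil+H^2)L^{2/(2\alpha+1)}$. Finally, $L=\sqrt{n\rho}$ if $m=1$, and $L\le2\min\{h^{-1},g^{-1}\}$ if $m\ge2$. Substituting the definitions of $h$ and $g$ gives ii). \qed

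\end{document}
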